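\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\alg}{\operatorname{Alg}}
\newcommand{\lat}{\operatorname{Lat}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
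\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bh}{\BB(\HH)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Automatic Closure for Regular Algebras]
{Automatic Closure and Kaplansky Density for Regular Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant linear manifolds, operator ranges, TAF algebras}
\subjclass[2020]{Primary 47L55; Secondary 47L35, 47L40}

\begin{abstract}
We prove that all invariant linear manifolds of a norm closed operator
algebra are closed as soon as all of its invariant operator ranges are.
We apply this to algebras generated by normalizers of a C$^*$-subalgebra
which acts with finite multiplicity. For these, every invariant linear
manifold is closed if, and only if, the lattice of central invariant
projections is hyperatomic. This covers every masa preserving
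representation of every triangular AF algebra, and answers a question of
Donsig, Hopenwasser and Pitts. We also obtain a Kaplansky density theorem.

For analytic triangular AF algebras, automatic closure is equivalent to the
ascending chain condition on invariant subspaces, whatever the
multiplicity. In contrast, we construct a strongly maximal triangular UHF
algebra which acts weakly densely in $\bh$, through a $*$-extendible
representation, and has a non-closed invariant linear manifold.
\end{abstract}
\maketitle

By Kadison's transitivity theorem \cite{Kad}, a C$^*$-algebra with no
non-trivial closed invariant subspace has no non-trivial invariant linear
manifold. Let us say that an algebra of operators has \emph{automatic
closure} if all of its invariant linear manifolds are closed. Such an
algebra has no strictly increasing sequence of closed invariant subspaces,
since the union would not be closed. When is this ascending chain condition
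sufficient?

Hopenwasser \cite{Hop} showed that it is sufficient for CSL algebras,
building on work of Foia\c{s} \cite{Foi} and Davidson \cite{Dav} on
operator ranges. Donsig, Hopenwasser and Pitts \cite{DHP} took up algebras
which are only norm closed. They proved automatic closure for certain
weakly dense subalgebras of CSL algebras \cite[Theorem~7]{DHP}, and for
$\pi(\AA)$ when $\AA$ is a strongly maximal triangular AF (TAF) algebra,
$\pi$ is masa preserving, and $\lat\pi(\AA)$ is a multiplicity free nest of
order type $-\bbN$ \cite[Theorem~10]{DHP}. In discussing $\bbZ$-analytic
algebras, they left open the case of a finite nest which is not
multiplicity free, including the nest $\{0,I\}$.

The closest later results known to us are the following. Davidson and
Katsoulis \cite{DK} constructed particular GNS representations of limit
algebras which are $n$-transitive for all $n$, and Katsoulis \cite{Kat}
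developed analogues of the reduced atomic representation for
non-selfadjoint algebras. Rosenthal and Troitsky \cite{RT} proved automatic
closure for norm closed algebras whose invariant linear manifolds are
assumed to be totally ordered. Peters \cite{Pet} extended to Dirichlet
algebras the theorem of Orr and Peters \cite{OP} that an irreducible masa
preserving representation maps a strongly maximal TAF algebra weakly
densely into a nest algebra. The chain condition is not sufficient for
arbitrary algebras; for instance, a proper strongly closed transitive
algebra, as announced in \cite{OAI}, cannot be algebraically transitive.
Our examples are independent of \cite{OAI}, and show that even weak density
in $\bh$ is not enough.

In section one we reduce automatic closure, for any norm closed algebra, to
a question about positive operators. Section two contains the main result,
Theorem~\ref{T:main}: the chain condition is sufficient for an algebra
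generated by normalizers of a C$^*$-subalgebra of finite multiplicity. In
comparison with \cite[Theorem~10]{DHP}, the algebra need not be AF,
triangular or strongly maximal, the representation need not be masa
preserving, and the lattice need not be a nest or have one dimensional
atoms. The same method gives a Kaplansky density theorem. In section three
we settle the question from \cite{DHP}, remove the multiplicity hypothesis
for analytic TAF algebras, and show that it cannot be removed for all
strongly maximal TAF algebras.

Here are our conventions. Throughout, $\AA$ is a norm closed subalgebra of
a unital C$^*$-algebra $\CC$, with $1\in\AA$; adjoining a unit does not
change the invariant manifolds. A \emph{representation} is a unital
$*$-representation of $\CC$, and $\pi$ is a representation on a separable
Hilbert space $\HH$. Auxiliary representations may act on non-separable
spaces. We do not assume that $\pi$ is faithful or that $\pi(\AA)$ is
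closed. Taking $\CC=\bh$ and $\pi=\id$ covers every unital norm closed
algebra on $\HH$.

Closed subspaces are identified with their projections. A CSL is a strongly
closed lattice of commuting projections containing $0$ and $I$. It is
\emph{hyperatomic} if each of its non-zero elements is generated by
finitely many atoms, and this is equivalent to the ascending chain
condition; see \cite{Hop} or the remark after \cite[Definition~1]{DHP}. A
vector $\xi$ is \emph{closed} for an algebra $\BB$ if the manifold
$\BB\xi$ is closed.

\section{Norm closed algebras}

\begin{definition}
A positive operator $T\in\bh$ is \emph{monotone} for $\pi$ if
\[
 \pi(a)T\pi(a)^*\le\norm{a}^2\,T\qquad(a\in\AA).
\]
It is a \emph{compression} for $\pi$ if $T=V^*PV$, where $\rho$ is a
representation on some space $\KK$, $P\in\lat(\pi\oplus\rho)(\AA)$, and
$V\colon\HH\to\HH\oplus\KK$ is the inclusion.
\end{definition}

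The monotone operators form a norm closed convex cone. This cone contains
$\lat\pi(\AA)$, because $bPb^*=PbPb^*P\le\norm b^2P$ whenever $P$ is
invariant for an operator $b$.

\begin{lemma}\label{L:basic}
\textup{(a)} Every compression is monotone.

\textup{(b)} Every bounded linear functional $\varphi$ on $\AA$ has the
form $\varphi(a)=\ip{\rho(a)\xi'}{\eta'}$, where $\rho$ is a representation
and $\norm{\xi'}^2,\norm{\eta'}^2\le\norm\varphi$.
\end{lemma}

\begin{proof}
With $\sigma=\pi\oplus\rho$ we have $\pi(a)V^*=V^*\sigma(a)$, so
$\pi(a)T\pi(a)^*=V^*\sigma(a)P\sigma(a)^*V\le\norm a^2T$. Part (b) is
standard: extend $\varphi$ to $\CC$ with the same norm, take the polar
decomposition of the extension, and apply the GNS construction to its
absolute value.
\end{proof}

An \emph{operator range} is the range of a bounded operator on $\HH$.
Foia\c{s} \cite{Foi} proved that a weakly closed unital algebra with no
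non-trivial invariant operator range is $\bh$; see also \cite{RT}. The next
theorem shows, in particular, that a norm closed algebra with this property
is algebraically transitive. The use of invariant graph subspaces goes back
to Arveson \cite{Arv67} and Foia\c{s}. Here the graph is formed with an
arbitrary representation, instead of a multiple of $\pi$, and this allows
it to detect the norm of $\AA$.

\begin{theorem}\label{T:range}
The following statements are equivalent.
\begin{enumerate}
\item Every invariant linear manifold for $\pi(\AA)$ is closed.
\item Every invariant operator range for $\pi(\AA)$ is closed.
\item Every monotone operator has closed range.
\item $\lat\pi(\AA)$ satisfies the ascending chain condition, and every
compression has closed range.
\end{enumerate}
When they hold, every invariant linear manifold is finitely generated,
that is, of the form $\pi(\AA)\xi_1+\dots+\pi(\AA)\xi_m$.
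\end{theorem}

\begin{proof}
($1\Rightarrow2$) This is trivial.

($2\Rightarrow3$) If $T$ is monotone, then
$\pi(a)T^{1/2}\HH\subseteq T^{1/2}\HH$ by Douglas's range inclusion theorem
\cite{Dou}. So $T^{1/2}$ has closed range, and therefore so does $T$.

($3\Rightarrow4$) Compressions are monotone. If $P_1<P_2<\cdots$ lay in
$\lat\pi(\AA)$, then $\sum 2^{-n}P_n$ would be monotone and would have every
$2^{-n}$ as an eigenvalue, so its range would not be closed.

($4\Rightarrow1$) Let $\xi_1,\dots,\xi_m\in\HH$, let $Q$ be the projection
onto the closure of $\sum_i\pi(\AA)\xi_i$, and suppose that the map
\[
 \AA^m\to Q\HH,\qquad(a_1,\dots,a_m)\mapsto\textstyle\sum_i\pi(a_i)\xi_i,
\]
is not onto. Since $\AA^m$ is a Banach space, the adjoint of this map is not
bounded below. Hence there are unit vectors $\eta_n\in Q\HH$ such that each
functional $a\mapsto\ip{\pi(a)\xi_i}{\eta_n}$ has norm at most $4^{-n}$ on
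$\AA$. By Lemma~\ref{L:basic}, this functional equals
$\ip{\rho_{i,n}(a)\xi'_{i,n}}{\eta'_{i,n}}$, with both vectors of norm at
most $2^{-n}$. Put $\rho=\bigoplus_{i,n}\rho_{i,n}$,
$\xi_i'=\sum_n\xi'_{i,n}$ and $\eta'_n=\sum_i\eta'_{i,n}$. Then
$\norm{\eta_n'}\to0$, and for all $i$ and $n$,
\begin{equation}\label{E:pair}
 \ip{\pi(a)\xi_i}{\eta_n}=\ip{\rho(a)\xi'_i}{\eta'_n}\qquad(a\in\AA).
\end{equation}

Let $P$ be the projection onto the closed span of the vectors
$\pi(a)\xi_i\oplus\rho(a)\xi_i'$, for $a\in\AA$ and $i\le m$, and let
$T=V^*PV$. This is a compression. We have $Tx=0$ exactly when
$P(x\oplus0)=0$, so $\ker T=Q^\perp\HH$. By \eqref{E:pair},
$P(\eta_n\oplus-\eta_n')=0$, whence
\[
 \ip{T\eta_n}{\eta_n}=\norm{P(\eta_n\oplus0)}^2
 =\norm{P(0\oplus\eta_n')}^2\longrightarrow0.
\]
Thus $T$ is not bounded below on $(\ker T)^\perp$, contrary to (4).

So all finitely generated invariant manifolds are closed. Given an
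invariant manifold $\MM$, the chain condition provides a maximal element
among the finitely generated invariant manifolds contained in $\MM$. This
element must be $\MM$, which is therefore closed and finitely generated.
\end{proof}

\section{Regular algebras}

\begin{definition}
Let $\DD$ be a C$^*$-subalgebra of $\CC$ with $1\in\DD\subseteq\AA$. An
element $v$ is a \emph{normalizer} if $v\DD v^*\subseteq\DD$ and
$v^*\DD v\subseteq\DD$. We call $\AA$ \emph{regular over $\DD$} if it is
generated, as a closed algebra, by the normalizers which it contains. We
say that $\pi$ has \emph{finite multiplicity} if $\pi(\DD)'$ is a finite
von Neumann algebra of type I, and that $\pi$ is \emph{masa preserving} if
$\pi(\DD)''$ is a masa in $\bh$.
\end{definition}

The algebra $\DD$ need not be abelian, and no uniform bound on the
multiplicity is assumed. Regular algebras include TAF algebras, semicrossed
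products by automorphisms, and C$^*$-algebras (take $\DD=\AA$). We write
\[
 \fM=\pi(\DD)'',\qquad\ZZ=\fM\cap\fM',\qquad\LL=\ZZ\cap\lat\pi(\AA).
\]
Then $\LL$ is a CSL. Since $\lat\pi(\AA)\subseteq\fM'$, we have
$\LL=\lat\pi(\AA)$ whenever $\fM'$ is abelian.

Let $v\in\AA$ be a normalizer, let $\pi(v)=w\,\pi(|v|)$ be the polar
decomposition, and put $e=w^*w$ and $f=ww^*$. Since $|v|\in\DD$, the
elements $v_k=v(|v|+1/k)^{-1}$ are normalizers in the unit ball of $\AA$,
and $\pi(v_k)\to w$ $*$-strongly. Hence $w\fM w^*$ and $w^*\fM w$ lie in
$\fM$. In particular $e,f\in\fM$, and the unitary $w\colon e\HH\to f\HH$
carries $e\fM e$ onto $f\fM f$. It therefore carries the commutant $\fM'e$
onto $\fM'f$. We thus have two surjective normal $*$-homomorphisms from
$\fM'$ onto $\fM'f$, namely
\[
 X\mapsto Xf\qquad\text{and}\qquad X\mapsto\theta(X):=wXw^*.
\]
Both map $\ZZ$ onto the centre $\ZZ f$. If $\fM'$ is finite, and $\tau$ and
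$\tau_f$ are the centre-valued traces of $\fM'$ and $\fM'f$, then uniqueness
of the trace gives
\begin{equation}\label{E:trace}
 \tau_f(Xf)=\tau(X)f,\qquad\tau_f(\theta(X))=\theta(\tau(X)).
\end{equation}
Call a positive $X\in\fM'$ \emph{subinvariant} if $\theta(X)\le Xf$ for
every normalizer $v\in\AA$.

\begin{lemma}\label{L:sub}
Let $\AA$ be regular over $\DD$.

\textup{(a)} Every monotone operator belongs to $\fM'$ and is subinvariant.

\textup{(b)} If $X\in\ZZ$ is subinvariant, then
$\chi_{[s,\infty)}(X)\in\LL$ for all $s>0$.
\end{lemma}

\begin{proof}
(a) Let $T$ be monotone and let $u\in\DD$ be unitary. The inequalities for
$u$ and $u^*$ give $\pi(u)T\pi(u)^*=T$, so $T\in\fM'$. From
$\pi(v_k)T\pi(v_k)^*\le T$ we get $wTw^*\le T$, and compression by $f$
gives $\theta(T)\le Tf$.

(b) Let $Q=\chi_{[s,\infty)}(X)$. The inequality $\theta(X)\le Xf$ takes
place in the abelian algebra $\ZZ f$, so we may apply the increasing
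function $\chi_{[s,\infty)}$ to it. This gives $wQw^*\le Qf\le Q$, so
$Q^\perp wQ=0$. As $Q$ commutes with $\pi(|v|)$, it is invariant under
$\pi(v)$. By regularity, $Q\in\LL$.
\end{proof}

We come now to the main theorem.

\begin{theorem}\label{T:main}
Let $\AA$ be regular over $\DD$ and let $\pi$ have finite multiplicity. The
following statements are equivalent.
\begin{enumerate}
\item $\LL$ is hyperatomic.
\item Every invariant linear manifold for $\pi(\AA)$ is closed.
\item Every invariant linear manifold for $\pi(\AA)$ is finitely generated.
\item $\lat\pi(\AA)$ satisfies the ascending chain condition.
\end{enumerate}
Suppose that they hold. Then for every $b$ in the weak closure of
$\pi(\AA)$ and all $\xi_1,\dots,\xi_n\in\HH$, there is $a\in\AA$ with
$\pi(a)\xi_i=b\xi_i$ for each $i$. If also $\pi(\DD)'$ is abelian, then every
invariant linear manifold is singly generated.
\end{theorem}

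\begin{proof}
($1\Rightarrow2$) Let $z_n\in\ZZ$ be the projection supporting the type
I$_n$ part of $\fM'$. For each normalizer in $\AA$, both $\theta(z_n)$ and
$z_nf$ are the projection supporting the type I$_n$ part of $\fM'f$. So
$z_n$ is subinvariant, and $z_n\in\LL$. The chain condition in $\LL$ gives
$z_1+\dots+z_m=I$ for some $m$. With $N=m!$, the trace of every projection
in $\fM'$ has spectrum in $\{0,1/N,2/N,\dots,1\}$.

Let $T$ be monotone. By Theorem~\ref{T:range}, it is enough to show that
$T$ has closed range. For $t>0$ put $E_t=\chi_{(t,\infty)}(T)\in\fM'$. We
claim that $\tau(E_t)$ is subinvariant. Given a normalizer in $\AA$, let
\[
 p=\theta(E_t)=\chi_{(t,\infty)}(\theta(T)),\qquad
 q=E_tf=\chi_{(t,\infty)}(Tf).
\]
A unit vector $x$ in the range of $p\wedge(f-q)$ would satisfy
$\ip{\theta(T)x}{x}>t\ge\ip{Tfx}{x}$, contradicting Lemma~\ref{L:sub}(a).
So $p\wedge(f-q)=0$, and Kaplansky's formula shows that $p$ is equivalent
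in $\fM'f$ to a subprojection of $q$. By \eqref{E:trace},
\[
 \theta(\tau(E_t))=\tau_f(p)\le\tau_f(q)=\tau(E_t)f,
\]
as claimed.

By Lemma~\ref{L:sub}(b), the projections
$Q_{j,k}=\chi_{[j/N,\infty)}(\tau(E_{1/k}))$ belong to $\LL$, for
$1\le j\le N$ and $k\ge1$. For fixed $j$ they increase with $k$, so they
are eventually constant. Hence $\tau(E_{1/k})=N^{-1}\sum_jQ_{j,k}$ is
eventually constant. Since $E_{1/k}$ increases and $\tau$ is faithful,
$E_{1/k}$ is eventually constant too. Thus the spectrum of $T$ misses an
interval $(0,\delta)$, and $T$ has closed range.

($2\Rightarrow3$) This is part of Theorem~\ref{T:range}.

($3\Rightarrow4$) The union of an increasing sequence of invariant
subspaces is an invariant manifold, and finitely many generators for it lie
in one term of the sequence.

($4\Rightarrow1$) The chain condition passes to the sublattice $\LL$.

Now assume these conditions. The $n$-fold multiple $\pi^{(n)}$ has finite
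multiplicity, and its lattice of central invariant projections is
$\LL\otimes I_n$. So $\{(\pi(a)\xi_1,\dots,\pi(a)\xi_n):a\in\AA\}$ is closed,
hence weakly closed, and it contains $(b\xi_1,\dots,b\xi_n)$. Finally, let
$\fM'$ be abelian and let $Q\in\LL$. By separability, $\fM'Q$ has a
separating vector $\xi\in Q\HH$, which is then cyclic for $\fM Q$. So
$\pi(\AA)\xi$ is dense in $Q\HH$, and it is closed.
\end{proof}

\begin{remark}
Automatic closure in \cite[Theorem~7]{DHP} also follows from
Theorem~\ref{T:range}. There $\AA$ is weakly dense in the algebra of a
hyperatomic CSL, $E\AA F\subseteq\AA$ for all atoms $E,F$, and each $E\AA E$
is a C$^*$-algebra, necessarily irreducible. A monotone $T$ commutes with
each $E\AA E$, so $T=\sum t_EE$ with scalars $t_E$. If $0\ne a\in E\AA F$,
then $t_Faa^*\le\norm a^2t_EE$, so $t_F\le t_E$. Hence the projections
$\chi_{[s,\infty)}(T)$ are invariant, and the chain condition shows that $T$
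has closed range.
\end{remark}

A closer look at compressions gives sharp norm estimates, with no chain
condition. Write $\AA_1$ for the closed unit ball of $\AA$.

\begin{theorem}\label{T:kap}
Let $\AA$ be regular over $\DD$.

\textup{(a)} If $\pi(\DD)'$ is abelian, then for every $\xi\in\HH$ the
closure of $\pi(\AA_1)\xi$ is $\{b\xi:b\in\alg\LL,\ \norm b\le1\}$.

\textup{(b)} If $\pi(\DD)'$ is abelian and $\LL$ is a nest, then
$\pi(\AA_1)$ is strongly dense in the unit ball of $\alg\LL$.

\textup{(c)} If $\pi(\DD)'$ is finite and $\lat\pi(\AA)=\{0,I\}$, then
$\pi(\AA_1)$ is strongly dense in the unit ball of $\bh$.
\end{theorem}

\begin{proof}
Let $n=1$ in case (a), and let $n$ be arbitrary otherwise. Fix
$\xi,\eta\in\HH\otimes\bbC^n$, put $\varphi(b)=\ip{(b\otimes I)\xi}{\eta}$,
and let $\kappa=\sup\{|\varphi(\pi(a))|:a\in\AA_1\}$. We shall prove that
\begin{equation}\label{E:goal}
 |\varphi(b)|\le\kappa\norm b\qquad(b\in\alg\LL).
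\end{equation}
Since $\eta$ is arbitrary, the Hahn--Banach theorem then puts
$(b\otimes I)\xi$ in the closure of $(\pi(\AA_1)\otimes I)\xi$ for every
contraction $b\in\alg\LL$. All three statements follow; in (a), note that
the set described is weakly compact, hence closed.

Write $\varphi(\pi(a))=\ip{\rho(a)\xi'}{\eta'}$ with
$\norm{\xi'}^2,\norm{\eta'}^2\le\kappa$. Let $P$ be the projection onto the
closure of $\{(\pi(a)\otimes I)\xi\oplus\rho(a)\xi':a\in\AA\}$, and let
$T=V^*PV$ be the corresponding compression for $\pi^{(n)}$. Then
\[
 \xi=V^*P(\xi\oplus\xi'),\qquad\eta=V^*P^\perp(\eta\oplus-\eta').
\]
For $\eps>0$, both $(T+\eps)^{-1/2}V^*P$ and
$(I-T+\eps)^{-1/2}V^*P^\perp$ are contractions. Therefore
\[
 \ip{(T+\eps)^{-1}\xi}{\xi}\le\norm\xi^2+\kappa,\qquad
 \ip{(I-T+\eps)^{-1}\eta}{\eta}\le\norm\eta^2+\kappa.
\]
Let $S=(T+\eps)(I-T+\eps)^{-1}$. Since
\[
 S=(1+2\eps)(I-T+\eps)^{-1}-I,\qquad S^{-1}=(1+2\eps)(T+\eps)^{-1}-I,
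\]
we obtain
\begin{equation}\label{E:est}
 \ip{S^{-1}\xi}{\xi}\le\kappa+2\eps(\norm\xi^2+\kappa),\qquad
 \ip{S\eta}{\eta}\le\kappa+2\eps(\norm\eta^2+\kappa).
\end{equation}

We claim that $S$ lies in the norm closed convex cone generated by the
operators $Q\otimes s$, with $Q\in\LL$ and $0\le s\in M_n$. By
Lemma~\ref{L:sub} for $\pi^{(n)}$, we have $T\in\fM'\otimes M_n$ and
$(\theta\otimes\id)(T)\le T(f\otimes I)$ for each normalizer in $\AA$.
Inversion reverses the order of positive invertible operators, so $S$
satisfies the same inequality. Thus $S_\omega=(\id\otimes\omega)(S)$ is
subinvariant for every positive functional $\omega$ on $M_n$.

If $\fM'$ is abelian, then $S_\omega$ is the norm limit of
$k^{-1}\sum_{j\ge1}\chi_{[j/k,\infty)}(S_\omega)$. By Lemma~\ref{L:sub}(b),
it lies in the closed convex cone generated by $\LL$. This proves the claim
in case (a).

In case (b), it follows that all entries of $S$ lie in the closed span of
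$\LL$. Given $\delta>0$, there are therefore $0=N_0<\dots<N_m=I$ in $\LL$
and $s_k'\in M_n$ with
$\norm{S-\sum(N_k-N_{k-1})\otimes s_k'}\le\delta$. Choose a unit vector
$x_k$ in the range of $N_k-N_{k-1}$, and let $s_k\in M_n$ be the compression
of $S$ to $x_k\otimes\bbC^n$. Then $\norm{s_k-s_k'}\le\delta$. Every
$Q\in\LL$ is comparable with $N_k$, so
$\ip{Qx_k}{x_k}\ge\ip{Qx_{k+1}}{x_{k+1}}$. This inequality passes to each
$S_\omega$, giving $s_1\ge\dots\ge s_m\ge s_{m+1}:=0$. Hence
\[
 \sum_k(N_k-N_{k-1})\otimes s_k=\sum_kN_k\otimes(s_k-s_{k+1})
\]
belongs to the cone and is within $2\delta$ of $S$.

In case (c), let $X=S_\omega$. By \eqref{E:trace}, $\tau(X)$ is
subinvariant, so it is a scalar by Lemma~\ref{L:sub}(b). The positive
operator $Xf-\theta(X)$ then has trace zero, so $Xf=wXw^*$ and $Xw=wX$.
Thus the selfadjoint operator $X$ commutes with $\pi(\AA)$, and is a scalar.
So $S\in I\otimes M_n$, and the claim holds in all cases.

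The claim gives $(b\otimes I)S(b\otimes I)^*\le\norm b^2S$ for
$b\in\alg\LL$. Consequently,
\[
 |\varphi(b)|=|\ip{S^{-1/2}\xi}{S^{1/2}(b\otimes I)^*\eta}|
 \le\norm b\,\norm{S^{-1/2}\xi}\,\norm{S^{1/2}\eta}.
\]
Using \eqref{E:est} and letting $\eps\to0$, we obtain \eqref{E:goal}.
\end{proof}

\begin{corollary}\label{C:kad}
Let $\AA$ be regular over $\DD$.

\textup{(a)} If $\pi(\DD)'$ is abelian, then $\xi\ne0$ is closed for
$\pi(\AA)$ if, and only if, the closure of $\pi(\AA)\xi$ is generated by
finitely many atoms of $\LL$.

\textup{(b)} Suppose that $\pi(\DD)'$ is finite and $\lat\pi(\AA)=\{0,I\}$.
Given $b\in\bh$, a finite rank projection $F$ and $\eps>0$, there is
$a\in\AA$ with $\pi(a)F=bF$ and $\norm a\le(1+\eps)\norm b$.
\end{corollary}

\begin{proof}
Recall from the proof of the open mapping theorem that if
$\Phi\colon X\to Y$ is a bounded map of Banach spaces, and the closure of
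the image of the unit ball contains the ball of radius $r$, then each
$y\in Y$ equals $\Phi x$ for some $x$ with $\norm x\le(1+\eps)\norm y/r$.

In (a), the manifolds $\pi(\AA)\xi$ and $(\alg\LL)\xi$ have the same
closure. The fact just recalled, the open mapping theorem and
Theorem~\ref{T:kap}(a) show that one is closed exactly when the other is.
For $\alg\LL$, the stated criterion is \cite[Proposition~3]{DHP}. For (b),
use Theorem~\ref{T:kap}(c) and the map $a\mapsto\pi(a)F$ from $\AA$ to
$\bh F$.
\end{proof}

Regularity cannot be omitted from these results.

\begin{proposition}\label{P:irreg}
There is a unital norm closed algebra $\AA$, weakly dense in $\bh$, which
contains a C$^*$-algebra weakly dense in an atomic masa and has a
non-closed invariant linear manifold.
\end{proposition}

\begin{proof}
Consider pairs $(h,s)$ of matrices of the same finite size, with $h$
diagonal, $0\le h\le1$ and $\norm s\le1$. Choose a sequence $(h_n,s_n)$ of
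such pairs which has every such pair as a cluster point. After small
perturbations, we may assume that $\norm{s_n}<1$ and that the diagonal
entries of all the $h_n$ are distinct. Choose $\delta_n>0$ with
$\delta_n\to0$ and $\delta_n^2\le1-\norm{s_n}$. On the direct sum $\HH$ of
the underlying spaces, put $h=\bigoplus h_n$, $s_0=\bigoplus s_n$ and
$\Delta=\bigoplus\delta_nI$. Let $k$ be a rank one projection with no zero
matrix entry, and define
\[
 s=s_0+\Delta^2k,\qquad s'=s_0+\Delta k\Delta.
\]
Then $s\Delta=\Delta s'$ and $h\Delta=\Delta h$. Also $\norm{s'}\le1$, since
by the Cauchy--Schwarz inequality
\[
 |\ip{s'x}{y}|\le\textstyle\sum_n(1-\delta_n^2)\norm{x_n}\norm{y_n}
 +\norm{\Delta x}\norm{\Delta y}\le\norm x\norm y.
\]

Let $\AA$ be the unital norm closed algebra generated by $h$ and $s$. The
C$^*$-algebra generated by $I$ and $h$ is weakly dense in the diagonal masa.
All entries of $s$ outside the diagonal blocks are non-zero, so the weak
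closure of $\AA$ contains every matrix unit.

Let $p$ be a polynomial in two non-commuting variables. The compressions of
$(h,s')$ to the first $m$ coordinates are pairs of the kind considered
above, and they converge strongly to $(h,s')$. Hence
\[
 \norm{p(h,s')}\le\limsup_n\norm{p(h_n,s_n)}
 =\norm{p(h,s_0)}_{\mathrm{ess}}\le\norm{p(h,s)},
\]
the last step because $s-s_0$ is compact. Since
$p(h,s)\Delta=\Delta p(h,s')$, taking limits shows that for each $a\in\AA$
there is a bounded $a'$ with $a\Delta=\Delta a'$. So $\Delta\HH$ is
invariant. It is not closed, as $\Delta$ is compact and injective.
\end{proof}

\section{TAF algebras}

From now on, $\CC$ is an AF C$^*$-algebra and $\DD$ is a canonical masa in
$\CC$. Every closed algebra $\AA$ between $\DD$ and $\CC$ is the closed span
of the matrix units which it contains \cite[Chapter~4]{Pow}, so it is
regular over $\DD$. It is \emph{TAF} if $\AA\cap\AA^*=\DD$, and a TAF algebra
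is \emph{strongly maximal} if $\AA+\AA^*$ is dense in $\CC$.
Theorems~\ref{T:main} and~\ref{T:kap} immediately give the following.

\begin{corollary}\label{C:AF}
Let $\AA$ be any closed algebra with $\DD\subseteq\AA\subseteq\CC$, and let
$\pi$ be masa preserving. The following statements are equivalent.
\begin{enumerate}
\item $\lat\pi(\AA)$ is hyperatomic.
\item Every invariant linear manifold for $\pi(\AA)$ is closed.
\item Every invariant linear manifold for $\pi(\AA)$ is singly generated.
\end{enumerate}
If $\lat\pi(\AA)$ is a nest, hyperatomic or not, then $\pi(\AA_1)$ is
strongly dense in the unit ball of its nest algebra.
\end{corollary}

A nest is hyperatomic exactly when it is well ordered by reverse inclusion.
So Corollary~\ref{C:AF} contains \cite[Theorem~10]{DHP}, and it answers the
question about finite nests affirmatively. For an instance of the case left
open, let the $2^\infty$ standard embedding algebra act in the natural way
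on $L^2(\{0,1\}^{\bbN})$, with the uniform product measure. Its matrix units
implement, piece by piece, the inverse of the odometer. This map is measure
preserving and ergodic, so the lattice is $\{0,I\}$. By
Corollary~\ref{C:kad}, the algebra is $n$-transitive for every $n$.

We next consider analytic algebras. Regard the elements of $\CC$ as
functions on its AF groupoid. A TAF algebra $\AA$ is \emph{analytic} if
there is a continuous real valued cocycle $c$, vanishing exactly on the
unit space, such that $\AA$ consists of the elements supported in
$c^{-1}[0,\infty)$. The $\bbZ$-analytic algebras are those for which $c$ can
be taken integer valued. The formula $\alpha_t(x)=e^{itc}x$ defines a
continuous one-parameter automorphism group of $\CC$. Its spectral subspace
for $[r,\infty)$, which we denote $\CC[r]$, consists of the elements
supported in $c^{-1}[r,\infty)$. Thus $\CC[0]=\AA$,
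$\CC[r]\,\CC[s]\subseteq\CC[r+s]$, and $\bigcup_r\CC[r]$ is dense in $\CC$.

A representation $\sigma$ on $\KK$ is \emph{covariant} if there is a
selfadjoint operator $h$, possibly unbounded, with
$\sigma(\alpha_t(x))=e^{ith}\sigma(x)e^{-ith}$ for all $x$ and $t$. The
spectral commutation principle of Forelli \cite{For} and Arveson
\cite[Section~2]{Arv74} says that a given selfadjoint $h$ has this property
if, and only if,
\begin{equation}\label{E:comm}
 \sigma(\CC[r])\,\chi_{[t,\infty)}(h)\KK\subseteq
 \chi_{[r+t,\infty)}(h)\KK\qquad(r,t\in\bbR).
\end{equation}
Part (a) of the next lemma is the construction used by these authors in
their versions of the F.~and M.~Riesz theorem.

\begin{lemma}\label{L:cov}
Let $\AA$ be an analytic TAF algebra.

\textup{(a)} If $\sigma$ is a representation and $P\in\lat\sigma(\AA)$, then
there are projections $R_1\le P\le R_2$, with $R_1,R_2\in\sigma(\CC)'$, such
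that the restriction of $\sigma$ to $R_2-R_1$ is covariant.

\textup{(b)} An irreducible subrepresentation of a covariant representation
is covariant.

\textup{(c)} If $\pi$ is irreducible and covariant, and $\lat\pi(\AA)$
satisfies the ascending chain condition, then $\pi$ is masa preserving.
\end{lemma}

\begin{proof}
(a) Let $\GG$ be the range of $P$, and put
$\GG_t=\bigcap_{s<t}\overline{\operatorname{span}}\,\sigma(\CC[s])\GG$.
These subspaces decrease as $t$ increases, and
\[
 \GG_t=\textstyle\bigcap_{s<t}\GG_s,\qquad
 \sigma(\CC[r])\GG_t\subseteq\GG_{r+t},\qquad
 \GG_1\subseteq\GG\subseteq\GG_0.
\]
Let $R_1$ and $R_2$ be the projections onto their intersection and their
closed span. Both are invariant under every $\sigma(\CC[r])$, so they reduce
$\sigma$. On the range of $R_2-R_1$ there is a selfadjoint $h$ whose
spectral subspace for $[t,\infty)$ is $R_1^\perp\GG_t$, and it satisfies
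\eqref{E:comm}.

(b) Let $\sigma$ be covariant, let $\sigma_0$ be an irreducible
subrepresentation on $\KK_0$, and let $z$ be its central support. Then $z$
is a minimal central projection of $\sigma(\CC)''$, and
$\sigma(x)z\mapsto\sigma_0(x)$ extends to an isomorphism of
$\sigma(\CC)''z$ onto $\BB(\KK_0)$. Each $e^{ith}ze^{-ith}$ is a minimal
central projection, so it is equal or orthogonal to $z$. By strong
continuity it is always $z$. We thus obtain a pointwise $\sigma$-weakly
continuous one-parameter automorphism group of $\BB(\KK_0)$, taking
$\sigma_0(x)$ to $\sigma_0(\alpha_t(x))$. Any such group is implemented by a
strongly continuous unitary group \cite[Example~3.2.35]{BR}.

(c) By \eqref{E:comm}, the projections $\chi_{[t,\infty)}(h)$ belong to
$\lat\pi(\AA)$. If $h$ had no eigenvector, they would vary strongly
continuously from $I$ to $0$, and would include a strictly increasing
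sequence. So $h$ has a unit eigenvector, and the associated pure state
$\omega$ is $\alpha$-invariant. If $v$ is an off-diagonal matrix unit, then
$c$ is bounded away from zero on the compact support of $v$, so
\[
 \frac1{2R}\int_{-R}^R\alpha_t(v)\,dt=\frac{\sin Rc}{Rc}\,v
 \longrightarrow0\qquad(R\to\infty)
\]
in norm. Hence $\omega(v)=0$, and $\omega$ factors through the conditional
expectation onto $\DD$. As $\omega$ is pure, so is $\omega|_\DD$, which is
therefore evaluation at a point $x$ of the unit space. Thus $\pi$, the GNS
representation of $\omega$, is equivalent to the natural representation on
$\ell^2$ of the orbit of $x$. There $\DD$ acts by multiplication operators
which separate points, so $\pi$ is masa preserving.
\end{proof}

\begin{theorem}\label{T:analytic}
Let $\AA$ be an analytic TAF algebra and let $\pi$ be any representation.
Every invariant linear manifold for $\pi(\AA)$ is closed if, and only if,
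$\lat\pi(\AA)$ satisfies the ascending chain condition.
\end{theorem}

\begin{proof}
Assume the chain condition. By Theorem~\ref{T:range}, we need only show
that each compression $T=V^*PV$ has closed range. The algebra $\pi(\CC)'$
has no infinite family of non-zero orthogonal projections, so it is finite
dimensional. Write $\pi=\pi_1\oplus\pi_2$, where $\pi_1$ is a finite sum of
covariant irreducible representations and $\pi_2$ is a finite sum of
non-covariant irreducible ones. The projection $F$ onto the space of
$\pi_2$ is central in $\pi(\CC)'$.

Apply Lemma~\ref{L:cov}(a) to $\sigma=\pi\oplus\rho$ and $P$. The operator
$(R_2-R_1)VF$ intertwines $\pi_2$ with a covariant representation, so it is
zero by Schur's lemma and Lemma~\ref{L:cov}(b). Since $P-R_1\le R_2-R_1$, we
get $TF=V^*R_1VF$. Here $V^*R_1V\in\pi(\CC)'$. So $TF$ is a selfadjoint
element of the finite dimensional algebra $\pi(\CC)'$. In particular, $T$
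commutes with $F$, and $TF$ has closed range.

The remaining summand $TF^\perp$ is monotone for $\pi_1$. By
Lemma~\ref{L:cov}(c), the identity of $\pi_1(\DD)'$ is a finite sum of
abelian projections, so $\pi_1$ has finite multiplicity.
Theorems~\ref{T:main} and~\ref{T:range}, applied to $\pi_1$, show that
$TF^\perp$ has closed range. Hence so does $T$. The converse is contained
in Theorem~\ref{T:range}.
\end{proof}

Our last result shows that finite multiplicity cannot be dropped from
Theorem~\ref{T:main}, and that ``analytic'' cannot be weakened to
``strongly maximal'' in Theorem~\ref{T:analytic}. It rests on the classical
fact that the Hardy space reduces the action of the $ax+b$ group on
$L^2(\bbR)$.

\begin{theorem}\label{T:example}
There are a strongly maximal TAF subalgebra $\AA$ of a UHF algebra $\CC$
and an irreducible representation $\pi$ of $\CC$ such that $\pi(\AA)$ is
weakly dense in $\bh$, but has a non-closed invariant linear manifold.
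\end{theorem}

\begin{proof}
We first construct the algebra. Let $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ be
the group of maps $t\mapsto at+b$ of $\bbR$, with $a,b\in\bbQ$ and $a>0$. We
choose finite sets $F_n\subseteq\Gamma$, each with at least two elements, by
induction. Put $X_n=F_1\times\dots\times F_n$, and for $x\in X_n$ let
$\bar x=x_1x_2\cdots x_n\in\Gamma$. The set $F_1$ is arbitrary. Since
$\Gamma$ is solvable, hence amenable, we can choose $F_{n+1}$ so that
\begin{equation}\label{E:folner}
 |kF_{n+1}\cap F_{n+1}|\ge(1-1/n)|F_{n+1}|
 \quad\text{for all }k=\bar x^{-1}\gamma_j\bar y,\ \ x,y\in X_n,\ j\le n.
\end{equation}
Let $\CC_n$ be the full matrix algebra with matrix units $e_{x,y}$,
$x,y\in X_n$, embedded in $\CC_{n+1}$ by
$e_{x,y}=\sum_{f\in F_{n+1}}e_{(x,f),(y,f)}$. Let $\CC$ be the limit. The
elements $g(x,y)=\bar x\bar y^{-1}$ satisfy
\begin{equation}\label{E:cocycle}
 g(x,y)g(y,z)=g(x,z),\qquad g((x,f),(y,f))=g(x,y).
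\end{equation}
Fix a total order on each $F_n$. Write $x\preceq y$ if $g(x,y)(0)>0$, or if
$g(x,y)(0)=0$ and $x\le y$ lexicographically. Since $g(x,y)(0)$ has the sign
of $\bar y^{-1}(0)-\bar x^{-1}(0)$, this is a total order on $X_n$. By
\eqref{E:cocycle}, $x\preceq y$ implies $(x,f)\preceq(y,f)$. So the upper
triangular algebras $\operatorname{span}\{e_{x,y}:x\preceq y\}$ increase
with $n$, and the closure $\AA$ of their union is a strongly maximal TAF
algebra.

Next we define the representation. Give $\Omega=\prod F_n$ the product of
the uniform probability measures. Let $\lambda$ be the representation of
$\CC$ on $L^2(\Omega)$ in which $\lambda(e_{x,y})$ is the partial isometry
induced by replacing the initial segment $y$ with $x$. It is irreducible,
because $\lambda(\DD)''=L^\infty(\Omega)$ and tail events have measure $0$
or $1$. For $g(t)=at+b$, let $U_g\psi=a^{-1/2}\psi\circ g^{-1}$ on
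$L^2(\bbR)$. By \eqref{E:cocycle},
\[
 \sigma(e_{x,y})=\lambda(e_{x,y})\otimes U_{g(x,y)}
\]
defines a representation of $\CC$ on $L^2(\Omega)\otimes L^2(\bbR)$. The
space $H^2$ of functions whose Fourier transforms vanish on $(-\infty,0)$
reduces $U$. Let $\pi$ be the restriction of $\sigma$ to
$\HH=L^2(\Omega)\otimes H^2$.

We show that $\pi(\AA)$ is weakly dense in $\bh$, which also makes $\pi$
irreducible. Fix $x,y\in X_m$ and $g=\gamma_j$ with $g(0)>0$. For
$n>\max(m,j)$ and $z\in F_{m+1}\times\dots\times F_n$, put
$k_z=\overline{(x,z)}^{\,-1}\,g\,\overline{(y,z)}$, and define
\[
 a_n=\sum_z\ \sum_{f\in F_{n+1}\cap k_z^{-1}F_{n+1}}
 e_{(x,z,k_zf),\,(y,z,f)}.
\]
This is a partial isometry, and $g((x,z,k_zf),(y,z,f))=g$ for each of its
terms. Hence $a_n\in\AA$ and $\sigma(a_n)=\lambda(a_n)\otimes U_g$. If
$\phi\in L^2(\Omega)$ depends only on the first $n$ coordinates, then
$\lambda(a_n)\phi$ is obtained from $\lambda(e_{x,y})\phi$ by discarding, in
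each cylinder $(x,z)$, the points whose next coordinate is outside
$k_zF_{n+1}$. By \eqref{E:folner},
\[
 \norm{\lambda(a_n)\phi-\lambda(e_{x,y})\phi}^2\le\norm\phi^2/n.
\]
So $\lambda(a_n)\to\lambda(e_{x,y})$ strongly. The weak closure of
$\pi(\AA)$ therefore contains $\lambda(e_{x,y})\otimes U_g|_{H^2}$ for all
$x,y$ and all $g$ with $g(0)>0$.

As $\lambda$ is irreducible, it now suffices to show that
$\{U_g|_{H^2}:g(0)>0\}$ has weakly dense span in $\BB(H^2)$. Identify $H^2$
with $L^2(0,\infty)$ by the Fourier transform. These operators become the
products of multiplication by $e^{-ibs}$, for rational $b>0$, with the
unitary dilations by positive rationals. If $\psi\in L^1(0,\infty)$
annihilates these exponentials, then its Fourier transform vanishes on a
half-line. That transform is the continuous boundary function of a bounded
holomorphic function on a half-plane, so $\psi=0$. The weakly closed span
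thus contains all products of an element of $L^\infty(0,\infty)$ with a
rational dilation. These products span a unital $*$-algebra. Its commutant
consists of the functions in $L^\infty(0,\infty)$ invariant under all
rational dilations, and these are constant. The double commutant theorem
gives the required density.

Finally, let $\GG=L^2(\Omega)\otimes L^2(0,\infty)$, where the second factor
now denotes the functions in $L^2(\bbR)$ supported in $(0,\infty)$. Since
$U_gL^2(0,\infty)=L^2(g(0),\infty)$, the subspace $\GG$ is invariant under
$\sigma(\AA)$. The projection onto $\HH$ commutes with $\sigma$, so it maps
$\GG$ onto a linear manifold $\MM$ invariant under $\pi(\AA)$. The adjoint
of this map from $\GG$ to $\HH$ is the restriction of
$I\otimes\chi_{(0,\infty)}$ to $\HH$. For a unit vector $\psi\in H^2$, the
norm of $\chi_{(0,\infty)}\psi(\cdot-b)$ tends to $1$ as $b\to+\infty$ and to
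$0$ as $b\to-\infty$. So the adjoint is non-zero and is not bounded below,
which means that $\{0\}\ne\MM\ne\HH$. Since $\lat\pi(\AA)=\{0,I\}$, the
manifold $\MM$ is not closed.
\end{proof}

\end{document}
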